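\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=425pt,textheight=650pt]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\uP}{\underline{P}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uU}{\underline{U}}
\newcommand{\uA}{\underline{A}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\jf}{\mathfrak{j}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\uf}{\mathfrak{u}}
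\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\hat}{\widehat}

\title[Bernstein morphisms as wave operators]
{Bernstein morphisms as wave operators: A short proof of the Bernstein decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bernstein decomposition of $L^2(Z)$ for a unimodular real spherical space $Z$, a theorem of Delorme, Knop, Kr\"otz and Schlichtkrull. The Bernstein morphisms are obtained from one ordinary differential equation with values in $L^2(Z)$. Surjectivity comes from an estimate at infinity, and the Maass-Selberg relations come from the unitarity of translations. From the original inputs we keep the toroidal compactification and the lattice theorem for infinitesimal characters of twisted discrete series. Constant terms and tempered representations are not needed.
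\end{abstract}

\maketitle

\section{Introduction}

Let $\uG$ be a connected reductive group and $\uH$ an algebraic subgroup, both defined over $\R$. Put $\uZ=\uG/\uH$, $G=\uG(\R)$ and $Z=\uZ(\R)$. We assume that $Z$ is real spherical, so that a minimal parabolic $\R$-subgroup $\uP$ has an open orbit $\uZ^\circ=\uP\cdot z_0$ through the base point $z_0$. We also assume that $Z$ carries a $G$-invariant measure. Note that $Z$ is a finite union of $G$-orbits. A single orbit is treated at the end of the paper.

The purpose of this paper is to give a short proof of the main theorem of Delorme, Knop, Kr\"otz and Schlichtkrull \cite{DKKS}. To state it we recall that $Z$ comes with a vector group $A_Z$, a set $S\subset\af_Z^*$ of spherical roots and a cone $A_Z^-=\{a\mid a^\alpha\le1,\ \alpha\in S\}$. Every $I\subset S$ gives a boundary degeneration $Z_I=\uZ_I(\R)$, with $Z_S=Z$. The group $A_I=\exp(I^\perp)$ acts on $Z_I$ from the right, and the Fourier transform along $A_I$ yields
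$$L^2(Z_I)=\int_{i\af_I^*}^\oplus L^2(Z_I,\lambda)\,d\lambda\,.$$
On replacing each fiber by the closed span of its irreducible subrepresentations one obtains the twisted discrete spectrum $L^2(Z_I)_\td$.

All the $Z_I$ contain $Z^\circ=\uZ^\circ(\R)$ as an open subset of full measure. For a reductive group, viewed as a spherical space, this is the big Bruhat cell. We therefore regard the $L^2(Z_I)$ as different representations of $G$ on one Hilbert space $\Hc=L^2(Z^\circ)$. The whole group $A_Z$ acts on $Z^\circ$, and hence on $\Hc$ by unitary translations $T_a$. For $I\subsetneq S$ we write $a\to\infty_I$ if $a\in A_Z^-$ and $a^\alpha\to0$ for all $\alpha\in S\setminus I$. Let $W$ be the Weyl group of $\gf_\C$, and let $B_S$ be the identity of $L^2(Z)$.

\begin{theorem}\label{main} {\rm (Bernstein decomposition)}
\begin{enumerate}
\item For every $I\subsetneq S$ there is a unique continuous $G$-map $B_I:L^2(Z_I)\to L^2(Z)$ such that
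\begin{equation}\label{wave}
\lim_{a\to\infty_I}\|B_IT_af-T_af\|=0\qquad(f\in\Hc)\,.
\end{equation}
\item For every $I\subset S$ the space $L^2(Z_I)$ is an orthogonal sum of at most $|W|$ closed $G\times A_I$-invariant subspaces on each of which $B_I$ is isometric. The same holds for $L^2(Z_I)_\td$.
\item The map
$$B=\sum_{I\subset S}B_I:\ \bigoplus_{I\subset S}L^2(Z_I)_\td\to L^2(Z)$$
is surjective. Its source and its target have equivalent Plancherel measures.
\end{enumerate}
\end{theorem}

Assertions (2) and (3) contain the main result of \cite{DKKS}. In Section \ref{sec:compl} we check that $B$ is the very map constructed there, and we deduce the Maass-Selberg relations and the version for a single orbit.

The theorem has its origin in the Plancherel formulas of Harish-Chandra \cite{HC3} for groups and of Delorme \cite{De} and van den Ban-Schlichtkrull \cite{BS} for symmetric spaces. The maps $B_I$ go back to Bernstein. They were constructed over $p$-adic fields, under a hypothesis on the discrete series, by Sakellaridis and Venkatesh \cite[Sect.~11]{SV}, who characterize them by a property like \eqref{wave}. The proof in \cite{DKKS} works with one irreducible representation at a time. It rests on the uniform constant term approximation of \cite{DKS}, the embedding theory for tempered representations of \cite{KKS2}, the temperedness of the Plancherel measure and the Casselman-Wallach theorem, and it needs a remainder estimate to integrate over the unitary dual. The later works \cite{De2} on the kernel of $B$ and \cite{KS} on the most continuous spectrum build on that proof. We do not study the kernel here.

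Our argument stays in $\Hc$ and uses none of these tools. It has three steps.

First, the generator of $t\mapsto T_{\exp tX}$, for $X\in\af_I$, satisfies on $Z_I$ a monic equation over the center of $\U(\gf)$. On $Z$ the translates $T_{\exp tX}f$ satisfy the same equation up to an exponentially small error. The oscillating part of the solution defines $B_I$.

Secondly, a function $F\perp L^2(Z)_\td$ can be cut into spectral pieces which together have almost no mass on a given set that is compact modulo $A_S$. Near infinity $B_I^*$ is close to the identity, and we obtain $\|F\|\le c\sum_{I\ne S}\|B_I^*F\|$.

Thirdly, this inequality transports the spectral gap from the twisted discrete series to all of $L^2(Z)$, and \eqref{wave} follows. The other assertions are formal consequences of \eqref{wave} and the inequality.

Beyond standard facts we rely on two results, both of which are also inputs to \cite{DKKS}. One is the local structure of $\uZ$ and of its toroidal compactifications \cite{KKS,KK}, which is needed already to define $Z_I$. The other is the lattice theorem of Kr\"otz, Kuit, Opdam and Schlichtkrull \cite{KKOS}. It is used once, in Lemma \ref{gap}. No result of \cite{DKKS} is assumed.

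Several ideas are borrowed. Comparing $Z$ and $Z_I$ through the open $\uP$-orbit is an idea of \cite{DKKS}, and averaging combined with Fatou's lemma is Bernstein's argument from \cite{SV}. The differential equation is a Hilbert space version of the one used for eigenfunctions in \cite{HC1} and \cite{DKS}. The second step adapts the theorem of Ruelle, Amrein-Georgescu and Enss in scattering theory, see \cite[Sect.~XI.17]{RS}. Related geometric viewpoints are found in Higson-Tan \cite{HT} for Sturm-Liouville operators and in Bradd-Higson-Yuncken \cite{BHY} for the tempered dual of a group.

\section{Notation and background}

This section fixes notation and states the results that we quote. The letter $c$ denotes positive constants which may change from line to line.

\subsection{The open orbit}
The local structure theorem (\cite[Th.~2.3]{KKS}, \cite[Sect.~4]{KK}) provides a parabolic subgroup $\uQ=\uL\ltimes\uU\supset\uP$ with
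$$\uZ^\circ=\uQ\cdot z_0\simeq\uU\times\uL/(\uL\cap\uH)\,,$$
where $\lf\cap\hf$ contains all non-compact simple ideals of $\lf$. We take $\uL$ as constructed in \cite{KK}. Let $\uA\subset\uL\cap\uP$ be a maximal split torus. Then $\uA_Z=\uA/(\uA\cap\uH)$ acts on $\uZ^\circ$ by $(q\cdot z_0)a=qa\cdot z_0$. This action commutes with $\uQ$ and makes $\uZ^\circ$ a principal $\uA_Z$-bundle. The group $A_Z$ is the identity component of $\uA_Z(\R)$, and we lift $\af_Z$ to a subspace of $\af$ which is central in $\lf$.

Let $\rho$ be the half sum of the roots in $\uf$. The invariant measure $dz$ satisfies $d(za)=a^{-2\rho}dz$ on $Z^\circ$. Hence
$$T_af(z)=a^\rho f(za^{-1})\qquad(a\in A_Z)$$
defines a unitary representation on $\Hc$. We write $\partial_X=\frac{d}{dt}\big|_{t=0}T_{\exp tX}$ for $X\in\af_Z$.

\subsection{Compactification and boundary degenerations}
The set $S$ is linearly independent. We put $\af_Z^-=\log A_Z^-$ and
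$$\af_I^{--}=\{X\in\af_I\mid\alpha(X)<0\ \text{for}\ \alpha\in S\setminus I\}\,.$$
Fix a smooth fan $\Fc$ with support $\af_Z^-$, and let $\uA_Z(\Fc)$ be its toric variety. Signs are such that $\exp(tX)$ converges in $\uA_Z(\Fc)$ for $t\to+\infty$ when $X\in\af_Z^-$.

\begin{theorem}\label{KK} {\rm (Knop-Kr\"otz \cite[Sect.~7]{KK})}
There is a smooth $\uG$-variety $\hat\uZ\supset\uZ$ over $\R$, with $\hat\uZ(\R)$ compact, which contains the chart $\uZ^\circ\times_{\uA_Z}\uA_Z(\Fc)$ as a $\uP$-stable open subset. The $\uG$-orbits $\hat\uZ_\Cc$ are indexed by the cones $\Cc\in\Fc$, and $\hat\uZ_\Cc$ meets the chart in the stratum defined by the toric orbit of $\Cc$.
\end{theorem}

Near a real point of that stratum we thus have coordinates $(y,x)$ with $x\in\R^k$ and $k=\dim\Cc$. The hyperplanes $x_i=0$ are the traces of $\uG$-stable divisors, and $Z^\circ$ is their complement. For $X$ in the span of $\Cc$ the element $\exp X$ fixes $y$ and multiplies $x_i$ by $e^{\psi_i(X)}$, where the inequalities $\psi_i\le0$ define $\Cc$.

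The normal bundle of $\hat\uZ_\Cc$ is a sum of $k$ equivariant line bundles, one for each of these divisors. Let $\uZ_\Cc$ be the set of normal vectors all of whose components are non-zero. It is a principal bundle over $\hat\uZ_\Cc$ for the subtorus of $\uA_Z$ spanned by $\Cc$, and this torus commutes with $\uG$. A smooth affine toric variety is the normal bundle of its closed orbit. Therefore the part of $\uZ_\Cc$ above the chart is $\uZ^\circ$, with the given actions of $\uP$ and of the subtorus. In particular $\uZ_\Cc$ is homogeneous, and the stabilizer of $z_0$ in it is the kernel of the isotropy representation on the normal space. Note that $\uZ_{\{0\}}=\uZ$.

The boundary degeneration is $\uZ_I=\uZ_\Cc$ for a cone $\Cc$ which spans $\af_I$. We write $\uZ_I=\uG/\uH_I$. This is the definition of \cite{DKKS}.

\subsection{Infinitesimal characters}
Extend $\af$ to a Cartan subalgebra $\af+\tf$ with $\tf$ compact. Put $\jf=\af+i\tf$, $\Xf=\jf_\C^*/W$ and $d=|W|$. Real parts in $\jf_\C^*$ refer to $\jf^*$. We identify the center $\Zc(\gf)$ of $\U(\gf)$ with $S(\jf_\C)^W$ by the Harish-Chandra isomorphism.

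A unitary representation $\pi$ of $G$ has a spectral measure $E$ on $\Xf$, with values in the center of $\pi(G)''$, such that $\pi(z)=\int\chi(z)\,dE(\chi)$ on smooth vectors for $z\in\Zc(\gf)$. Continuous $G$-maps intertwine these measures. By a theorem of Harish-Chandra only finitely many irreducible unitary representations share an infinitesimal character. Hence a vector $F$ is orthogonal to all irreducible subrepresentations if and only if the measure $\|E(\cdot)F\|^2$ has no atoms.

\begin{theorem}\label{KKOS} {\rm (\cite[Th.~1.1]{KKOS})}
For every unimodular algebraic real spherical space $G/H'$ there is a $W$-invariant lattice in $\jf^*$ which contains the real parts of the infinitesimal characters of all its twisted discrete series representations.
\end{theorem}

This will be applied to the finitely many $G$-orbits in the $Z_I$. For these the twisting torus is $A_I$, because $\af_I$ is the edge of their compression cone \cite[Sect.~3]{KKS2}.

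\section{The degenerations as representations on one space}\label{sec:geom}

In this section we extract from the compactification everything that the analysis will need.

\subsection{Passage to the limit}
A differential operator $D$ on $Z^\circ$ has \emph{weight} $\mu\in\af_Z^*$ if $T_a^{-1}DT_a=a^\mu D$ for all $a\in A_Z$.

\begin{prop}\label{geom}
The variety $\uZ_I$ does not depend on the choice of $\Cc$, and $\uZ_S=\uZ$. The measure $dz$ is $G$-invariant on $Z_I$. Let $\pi_I$ be the resulting representation on $\Hc$, and put $\pi=\pi_S$. Then:
\begin{enumerate}
\item For $u\in\U(\gf)$ the operator $\pi(u)$ is a finite sum of operators $u_\mu$ of weights $\mu\in\R_{\ge0}S$, and $\pi_I(u)=\sum_{\mu\in\R_{\ge0}I}u_\mu$.
\item For $J\subset I$ there exists $X\in\af_J^{--}$ such that, in the strong topology,
$$\lim_{t\to\infty}T_{\exp tX}^{-1}\,\pi_I(g)\,T_{\exp tX}=\pi_J(g)\qquad(g\in G)\,.$$
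\item There are a finite set $\Gc\subset G$ and a compact set $\Omega\subset Z^\circ$ such that $Z_I=\bigcup_{g\in\Gc}g^{-1}(\Omega A_Z^-A_I)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ lie in the relative interior of $\Cc\in\Fc$, and put $a_t=\exp tX$. Write $g\cdot_\Cc z$ for the action on $\uZ_\Cc$. Suppose that $g\in G$ maps the point $(y,0)$ into the chart. As $g$ preserves each boundary divisor, near this point it has the form
$$(y,x)\mapsto\big(g_0(y,x),\,x_1g_1(y,x),\dots,x_kg_k(y,x)\big)$$
with $g_0,\dots,g_k$ smooth, also in $g$. For a face $\Cc'$ of $\Cc$, the action on $\uZ_{\Cc'}$ is obtained by setting the $x_i$ which belong to $\Cc'$ equal to zero in the arguments of $g_0,\dots,g_k$. Conjugation with $a_t$ multiplies the argument $x_i$ by $e^{t\psi_i(X)}$, which tends to $0$. Hence
\begin{equation}\label{limit}
\lim_{t\to\infty}\big(g\cdot_{\Cc'}(za_t)\big)a_t^{-1}=g\cdot_\Cc z
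\end{equation}
whenever $z$ and $g\cdot_\Cc z$ lie in $Z^\circ$. The convergence is locally uniform in $(g,z)$, with all derivatives.

Take first $\Cc'=\{0\}$. The maps on the left of \eqref{limit} preserve $dz$, and hence so does their limit. For $Y\in\gf$ the algebraic vector field $\pi(Y)$ is a finite sum of weight components $Y_\mu$. By \eqref{limit} the fields $\sum e^{t\mu(X)}Y_\mu$ converge to the field of $Y$ on $\uZ_\Cc$. Thus $\mu(X)\le0$ if $Y_\mu\ne0$, and the limit is $\sum_{\mu(X)=0}Y_\mu$. Since $X\in\af_Z^-$ was arbitrary, the weights lie in $\R_{\ge0}S$. If $\Cc$ spans $\af_I$, then $X\in\af_I^{--}$, and $\mu(X)=0$ means $\mu\in\R_{\ge0}I$. This is (1) for $u\in\gf$. The general case follows because $\R_{\ge0}I$ is a face of $\R_{\ge0}S$. As $\uG$ is connected, the vector fields determine its birational action on $\uZ^\circ$, and hence the homogeneous variety. So $\uZ_I$ is independent of $\Cc$, and $\uZ_S=\uZ$.

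For (2) choose $\Cc$ spanning $\af_J$ with a face $\Cc'$ spanning $\af_I$. For $f\in C_c(Z^\circ)$, \eqref{limit} shows that $T_{a_t}^{-1}\pi_I(g)T_{a_t}f\to\pi_J(g)f$ almost everywhere. All these functions have the same norm, so they converge in $\Hc$.

For (3) let $\Cc$ span $\af_I$. The real points of the closure of $\hat\uZ_\Cc$ form a compact set. Each of them is moved into the chart by some $g\in G$, since $G$ is Zariski dense in $\uG$. In the coordinates of the stratum containing it, the moved point has a neighborhood of the form $\{y\in K,\ |x_i|\le1\}$ with $K$ compact. The points of $Z_I$ above this neighborhood lie in $\Omega A_Z^-A_I$ for $\Omega=\{y\in K,\ |x_i|=1\ \text{for all}\ i\}$. A finite subcover gives (3).
\end{proof}

\subsection{The characteristic equation}
For $X\in\af_Z$ we define $z_k\in\Zc(\gf)$, of degree at most $k$, by
\begin{equation}\label{poly}
\prod_{w\in W}(s-wX)=\sum_{k=0}^dz_k\,s^{d-k}\,.
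\end{equation}
The next lemma is an instance of Knop's Harish-Chandra homomorphism \cite{Kn}, compare \cite{DKS}. The argument for quasi-affineness is credited to B.~Harris in \cite[Sect.~12]{DKKS}.

\begin{lemma}\label{char}
If $X\in\af_I$, then $\sum_k\pi_I(z_k)\,\partial_X^{d-k}=0$ as a differential operator.
\end{lemma}

\begin{proof}
We first show that $\uZ_I$ is quasi-affine. Let $\xi$ span $\bigwedge^\ell\hf_I\subset\bigwedge^\ell\gf$, where $\ell=\dim\hf_I$. By unimodularity $\uH_I$ acts on $\xi$ by a character of some finite order $n$. The stabilizer $\uH'$ of $\xi^{\otimes n}$ contains $\uH_I$ and normalizes its identity component, so $\uH'/\uH_I$ is affine. Thus $\uZ_I$ is affine over $\uG/\uH'$, which is an orbit in a vector space. Hence $\uZ_I$ is quasi-affine.

The operator in question is algebraic and $\uG$-invariant on $\uZ_I$. It is therefore enough to show that it kills every highest weight vector $f\in\C[\uZ_I]$. We take a Borel subalgebra between $\jf_\C$ and $\pf_\C$, with half sum $\rho_\jf$, and let $\kappa$ be the weight of $f$. Then $\Zc(\gf)$ acts on $f$ through $\Lambda=\kappa+\rho_\jf$. As $f$ is $\uU$-invariant and $X$ is central in $\lf$, left and right translation by $\exp tX$ have the same effect on $f|_{\uZ^\circ}$. Hence $\partial_Xf=(\kappa+\rho)(X)f=\Lambda(X)f$. Finally, $\Lambda(X)$ is a root of \eqref{poly} evaluated at $\Lambda$.
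\end{proof}

We denote by $E_I$ the spectral measure of $\pi_I$, and put $E=E_S$.

\begin{lemma}\label{proj}
There are mutually orthogonal projections $\sP_{I,w}$, $w\in W$, with sum $1$, in the center of the von Neumann algebra generated by $G\times A_I$ on $L^2(Z_I)$, with the following property. If $D$ is a continuous $G$-map from $L^2(Z_I)$ to a unitary representation, then
\begin{equation}\label{rigid}
\|DT_af\|=\|Df\|\qquad(a\in A_I,\ f\in\sP_{I,w}\Hc)\,.
\end{equation}
In particular, if $DT_{\exp tX}\to0$ strongly as $t\to\infty$ for some $X\in\af_I$, then $D=0$.
\end{lemma}

\begin{proof}
Consider the joint spectral measure of $\Zc(\gf)$ and $A_I$ on $\Xf\times i\af_I^*$. The dense subspace $C_c^\infty(Z^\circ)$ consists of smooth vectors for $G\times A_I$. Lemma \ref{char}, applied to a countable dense set of $X$, shows that almost every $(W\Lambda,\lambda)$ satisfies $\prod_w(\lambda-w\Lambda)(X)=0$ for all $X\in\af_I$. Hence $\lambda=w\Lambda|_{\af_I}$ for some $w$.

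Choose a Borel section $\chi\mapsto\Lambda(\chi)$ and an ordering of $W$. Let $\sP_{I,w}$ be the projection for the set where $w$ is the first element with $\lambda=w\Lambda(\chi)|_{\af_I}$. On its range $T_a=\int\phi\,dE_I$ for a Borel function $\phi$ on $\Xf$ with $|\phi|=1$. The map $D$ intertwines this operator with a unitary operator on the target, and \eqref{rigid} follows.
\end{proof}

\subsection{Sobolev norms}
Let $\|f\|_k=\sum_u\|\pi(u)f\|$, where $u$ runs over a basis of the elements of degree at most $k$ in $\U(\pf)$. These norms are invariant under all $T_a$.

\begin{lemma}\label{sob}
Let $D$ have weight $\mu$ and order at most $k$, and let $\Omega\subset Z^\circ$ be compact. There exists $c$ such that
$$\|Df\|\le c\,\Big(\sup_{a\in C}a^\mu\Big)\,\|f\|_k$$
for all $C\subset A_Z$ and all $f\in C_c^\infty(Z^\circ)$ supported in $\Omega C$.
\end{lemma}

\begin{proof}
Since $\pf$ spans the tangent spaces of $Z^\circ$, we have $|Df|\le c\sum_u|\pi(u)f|$ on $\Omega$, with $c$ independent of $f$. Applied to $T_a^{-1}f$ this gives $|Df|\le c\,a^\mu\sum_u|\pi(u)f|$ on $\Omega a$.
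\end{proof}

\begin{rmk}\label{relative}
From now on the geometry enters only through the statements of this section. They remain true if $(S,\pi)$ is replaced by $(I,\pi_I)$ and $A_Z^-$ by the larger cone $\{a\mid a^\alpha\le1,\ \alpha\in I\}$. Whatever we prove for $Z$ will therefore hold for each $Z_I$. The resulting maps are denoted by $B_J^I:L^2(Z_J)\to L^2(Z_I)$, for $J\subset I$.
\end{rmk}

\section{Construction of the Bernstein morphisms}

In this section we construct $B_I$ and prove \eqref{wave} after a spectral cut-off. For each $I\subsetneq S$ we fix $X_I\in\af_I^{--}$ as in Proposition \ref{geom}(2) for the pair $I\subset S$. When $I$ is understood we write $f_t=T_{\exp tX_I}f$.

Call a Borel set $\Delta\subset\Xf$ \emph{tame} if it is bounded and if there is $\delta_0>0$ such that each of the numbers
$$\re\Lambda(X_I)\qquad(W\Lambda\in\Delta,\ I\subsetneq S)$$
is zero or has absolute value at least $\delta_0$. Clearly $\Xf$ is the union of an increasing sequence of tame sets.

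\begin{prop}\label{constr}
For $I\subsetneq S$ there is a continuous $G$-map $B_I:L^2(Z_I)\to L^2(Z)$ with the following property. For every tame $\Delta$ and every compact $\Omega\subset Z^\circ$ there exist $c,\delta>0$ such that
\begin{equation}\label{tame}
\|E(\Delta)(B_I-1)f_t\|\le c\,e^{-\delta t}\|f\|_d\qquad(t\ge0)
\end{equation}
for all $f\in C_c^\infty(Z^\circ)$ supported in $\Omega A_Z^-$.
\end{prop}

\begin{proof}
Fix $\Delta$, $\Omega$ and $f$. Put $X=X_I$, $\Kc=E(\Delta)\Hc$ and $u(t)=E(\Delta)f_t$.

\emph{The equation.} By Lemma \ref{char},
$$\sum_k\pi(z_k)\partial_X^{d-k}=\sum_k\big(\pi(z_k)-\pi_I(z_k)\big)\partial_X^{d-k}\,.$$
By Proposition \ref{geom}(1) the right side is a finite sum of operators of order at most $d$ with weights $\mu\in\R_{\ge0}S\setminus\R_{\ge0}I$. Choose $\epsilon>0$ with $\mu(X)\le-\epsilon$ for these weights. The function $f_t$ is supported in $\Omega A_Z^-\exp(tX)$. Hence Lemma \ref{sob} shows that $\bu=(u,u',\dots,u^{(d-1)})$ satisfies
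\begin{equation}\label{ode}
\bu'=\sM\bu+\br,\qquad\|\bu(t)\|\le c\|f\|_d,\qquad\|\br(t)\|\le c\,e^{-\epsilon t}\|f\|_d
\end{equation}
for $t\ge0$. Here $\sM=\int_\Delta\sM(\chi)\,dE(\chi)$ acts on $\Kc^d$, and $\sM(\chi)$ is the companion matrix of \eqref{poly} evaluated at $\chi$.

\emph{The solution.} The matrices $\sM(\chi)$ are uniformly bounded on $\Delta$, and their eigenvalues are the $\Lambda(X)$ with $\Lambda\in\chi$. By Cramer's rule the spectrum of the bounded operator $\sM$ lies in the closure of the set of these eigenvalues. It therefore splits into parts in $\{\re\le-\delta_0\}$, $i\R$ and $\{\re\ge\delta_0\}$. Let $\Pi_-,\Pi_0,\Pi_+$ be the Riesz projections, and let $0<\delta<\min(\delta_0,\epsilon)$. For $t\ge0$ we have
$$\|e^{t\sM}\Pi_-\|+\|e^{-t\sM}\Pi_+\|\le c\,e^{-\delta t},\qquad\|e^{-t\sM}\Pi_0\|\le c\,e^{\delta t}\,.$$
Set $\bv=\Pi_0\bu(0)+\int_0^\infty e^{-s\sM}\Pi_0\br(s)\,ds$. Variation of constants, together with the boundedness of $\bu$ for the $\Pi_+$-component, gives
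\begin{align*}
\bu(t)-e^{t\sM}\bv=e^{t\sM}\Pi_-\bu(0)&+\int_0^te^{(t-s)\sM}\Pi_-\br(s)\,ds\\
&-\int_t^\infty e^{(t-s)\sM}(\Pi_0+\Pi_+)\br(s)\,ds\,.
\end{align*}
Let $\Vc$ be the space of first components of the functions $t\mapsto e^{t\sM}\mathbf w$ with $\mathbf w\in\Pi_0\Kc^d$. It is stable under translations in $t$ and under $\pi(G)$. We have found $v_f\in\Vc$ with
\begin{equation}\label{approx}
\|E(\Delta)f_t-v_f(t)\|\le c\,e^{-\delta t}\|f\|_d\qquad(t\ge0)\,.
\end{equation}

\emph{Averaging.} We claim that
\begin{equation}\label{mean}
\|v(0)\|^2\le d\,\liminf_{R\to\infty}\frac1R\int_0^R\|v(t)\|^2\,dt\qquad(v\in\Vc)\,.
\end{equation}
Disintegrate $\Kc$ over $\Delta$. In each fiber $v(t)=\sum_jq_j(t)e^{i\tau_jt}$, with at most $d$ distinct real numbers $\tau_j$ and vector-valued polynomials $q_j$. If some $q_j$ is not constant, the mean of $\|v(t)\|^2$ over $[0,R]$ tends to $\infty$. Otherwise it tends to $\sum_j\|q_j\|^2\ge d^{-1}\|v(0)\|^2$. Fatou's lemma yields \eqref{mean}.

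\emph{The map.} By \eqref{mean} and translation, an element of $\Vc$ which tends to $0$ vanishes identically. Thus, for every $f\in C_c^\infty(Z^\circ)$, the function $v_f$ is the only element of $\Vc$ asymptotic to $E(\Delta)f_t$. It follows that $B_\Delta f:=v_f(0)$ is linear in $f$ and that $v_f(t)=B_\Delta f_t$. From \eqref{approx} and \eqref{mean} we get $\|B_\Delta f\|^2\le d\|f\|^2$, so $B_\Delta$ extends to $\Hc$.

Let $g\in G$. The functions $f$ for which both $f$ and $\pi_I(g)f$ lie in $C_c^\infty(Z^\circ)$ are dense in $\Hc$. For such $f$, Proposition \ref{geom}(2) shows that $\pi(g)v_f$ is asymptotic to $E(\Delta)(\pi_I(g)f)_t$. Hence $B_\Delta\pi_I(g)=\pi(g)B_\Delta$.

Uniqueness also gives $B_\Delta=E(\Delta)B_{\Delta'}$ for tame sets $\Delta\subset\Delta'$. Therefore there is a $G$-map $B_I$ of norm at most $\sqrt d$ with $E(\Delta)B_I=B_\Delta$ for all tame $\Delta$. Now \eqref{approx} is \eqref{tame}.
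\end{proof}

\section{The main inequality}

The goal of this section is the following bound. Its proof does not use Theorem \ref{KKOS}.

\begin{theorem}\label{ineq} {\rm (Main inequality)}
There exists $c>0$ such that
$$\|F\|\le c\sum_{\alpha\in S}\|B_{S\setminus\{\alpha\}}^*F\|$$
for all $F\in L^2(Z)$ orthogonal to $L^2(Z)_\td$.
\end{theorem}

We prepare for the proof by estimating the mass of $F$ near infinity and away from it.

\subsection{The mass near infinity}

\begin{lemma}\label{far}
Let $I\subsetneq S$ and let $\Omega\subset Z^\circ$ be compact. There exist $c>0$, and for every tame $\Delta$ constants $c_\Delta,\delta>0$, such that
$$\int_{\Omega A_Z^-\exp(RX_I)}|F|^2\,dz\le c\,\|F\|\,\|B_I^*F\|+c_\Delta e^{-\delta R}\,\|F\|\,\|F\|_d$$
for all $R\ge0$ and all smooth vectors $F\in E(\Delta)L^2(Z)$.
\end{lemma}

\begin{proof}
Choose $0\le\phi\in C_c^\infty(Z^\circ)$ with $\int_{A_Z^-}\phi(\omega a^{-1})\,da\ge1$ for all $\omega\in\Omega$. For a compact set $C\subset A_Z^-\exp(RX_I)$ put
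$$\theta_C(z)=\int_C\phi(za^{-1})\,da,\qquad h=\theta_CF\in C_c^\infty(Z^\circ)\,.$$
Since $A_Z$ acts properly and commutes with $\pf$, the function $\theta_C$ and each of its $\U(\pf)$-derivatives are bounded independently of $C$ and $R$. Hence $\|h\|\le c\|F\|$ and $\|h\|_d\le c\|F\|_d$. Further $h=f_R$ for a function $f$ supported in $(\supp\phi)A_Z^-$ with $\|f\|_d=\|h\|_d$. In the identity
$$\int\theta_C|F|^2\,dz=\la h,B_I^*F\ra+\la E(\Delta)(1-B_I)h,F\ra$$
we estimate the first term by Cauchy-Schwarz and the second by \eqref{tame}. This gives the asserted bound for the left side. As $C$ increases to $A_Z^-\exp(RX_I)$, the functions $\theta_C$ increase to a function which is at least $1$ on $\Omega A_Z^-\exp(RX_I)$.
\end{proof}

\subsection{The mass on compact sets}

\begin{lemma}\label{near}
Let $C\subset Z$ be the preimage of a compact subset of $Z/A_S$, and let $\varphi\in C_c^\infty(G)$. Let $\Delta\subset\Xf$ be a bounded Borel set, and let $F'\in E(\Delta)L^2(Z)$ be orthogonal to $L^2(Z)_\td$. Then
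$$\sum_k\|1_C\,\pi(\varphi)E(\Delta_k)F'\|^2\to0$$
along any sequence of finite Borel partitions $\Delta=\coprod_k\Delta_k$ with mesh tending to $0$.
\end{lemma}

\begin{proof}
After the Fourier transform along $A_S$ the sum becomes
$$\int_{i\af_S^*}\sum_k\|K_\lambda E_\lambda(\Delta_k)F'_\lambda\|^2\,d\lambda,\qquad K_\lambda=1_C\,\pi_\lambda(\varphi)\,,$$
where $\pi_\lambda$ and $E_\lambda$ refer to $L^2(Z,\lambda)$. The integrand is at most $\|\varphi\|_{L^1}^2\|F'_\lambda\|^2$. So it suffices to show that it tends to $0$ for almost every $\lambda$.

The $G$-orbits in $Z/A_S$ are open. Hence $\pi_\lambda(\varphi)$ has a smooth, properly supported kernel, and $K_\lambda$ is compact. The square root of the integrand is a seminorm in $K_\lambda$, bounded by $\|K_\lambda\|\,\|F'_\lambda\|$. We may thus replace $K_\lambda$ by an operator $\la\cdot,e\ra e'$ with unit vectors $e,e'$. The integrand is then
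$$\sum_k|\la E_\lambda(\Delta_k)F'_\lambda,E_\lambda(\Delta_k)e\ra|^2\le\max_k\|E_\lambda(\Delta_k)F'_\lambda\|^2\,.$$
For almost every $\lambda$ the measure $\|E_\lambda(\cdot)F'_\lambda\|^2$ has no atoms, and so the maximum tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{ineq}}
By density we may assume that $F=\pi(\varphi)F'$, with $\varphi$ and $F'$ as in Lemma \ref{near} and $\Delta$ tame. In the sums and unions below, $I$ runs over the sets $S\setminus\{\alpha\}$.

For these $I$ the set $A_Z^-\exp(RX_I)$ consists of the $a\in A_Z^-$ with $\alpha(\log a)\le R\alpha(X_I)$. The complement in $A_Z^-$ of the union of these sets is relatively compact modulo $A_S$. Hence Proposition \ref{geom}(3) gives
$$Z=C_R\ \cup\ \bigcup_{g\in\Gc}\bigcup_I g^{-1}\big(\Omega A_Z^-\exp(RX_I)\big)$$
with a set $C_R$ as in Lemma \ref{near}. Let $\Delta=\coprod\Delta_k$ be a finite partition and put $F_k=E(\Delta_k)F=\pi(\varphi)E(\Delta_k)F'$. We apply Lemma \ref{far} to the vectors $\pi(g)F_k$. Since $B_I^*$ is a $G$-map and $\|\pi(g)F_k\|_d\le c_\varphi\|E(\Delta_k)F'\|$ for $g\in\Gc$, we obtain
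$$\|F_k\|^2\le c\,\|F_k\|\sum_I\|B_I^*F_k\|+c'e^{-\delta R}\|E(\Delta_k)F'\|^2+\|1_{C_R}F_k\|^2\,.$$
Here $c$ depends only on $Z$, while $c'$ and $\delta$ depend also on $\Delta$ and $\varphi$, but not on $R$ or the partition.

The $F_k$ are mutually orthogonal, and so are the $B_I^*F_k=E_I(\Delta_k)B_I^*F$. Summation over $k$ therefore yields
$$\|F\|^2\le c\,\|F\|\sum_I\|B_I^*F\|+c'e^{-\delta R}\|F'\|^2+\sum_k\|1_{C_R}F_k\|^2\,.$$
By Lemma \ref{near} the last term disappears when the partition is refined. Now let $R\to\infty$. \qed

\section{Proof of Theorem \ref{main}}

It remains to remove the cut-off from \eqref{tame} and to draw the conclusions.

\subsection{The spectral gap}

\begin{lemma}\label{gap}
There is a finite union $\Gamma\subset\jf^*$ of $W$-invariant lattices such that every $E_I$ is carried by $\{W\Lambda\mid\re\Lambda\in\Gamma\}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the lattices which Theorem \ref{KKOS} attaches to the $G$-orbits in all $Z_I$, and let $N=\{W\Lambda\mid\re\Lambda\notin\Gamma\}$. We show $E_I(N)=0$ by induction on $|I|$. The projection $E_I(N)$ vanishes on $L^2(Z_I)_\td$, so its range is orthogonal to this space. For $J\subsetneq I$ we have $(B_J^I)^*E_I(N)=E_J(N)(B_J^I)^*=0$. Theorem \ref{ineq} for $Z_I$ now gives $E_I(N)=0$.
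\end{proof}

\subsection{The asymptotic property}
Let $I\subsetneq S$. It is enough to prove \eqref{wave} for $f\in C_c^\infty(Z^\circ)$. Put $h_a=(B_I-1)T_af$ for $a\in A_Z^-$, and
$$\Delta_n=\{W\Lambda\mid|\Lambda|\le n,\ \re\Lambda\in\Gamma\}\,.$$
Only finitely many real parts occur in $\Delta_n$, so this set is tame. When $a\to\infty_I$ we can write $a=b\exp(tX_I)$ with $b\in A_Z^-$ and $t\to\infty$. Then \eqref{tame}, applied to $T_bf$, shows that $E(\Delta_n)h_a\to0$ for each $n$.

For $z\in\Zc(\gf)$ the vectors $\pi(z)T_af$ and $\pi_I(z)T_af$ are bounded in $a\in A_Z^-$, by Proposition \ref{geom}(1) and Lemma \ref{sob}. Hence $\pi(z)h_a=B_I\pi_I(z)T_af-\pi(z)T_af$ is bounded as well. A finite set of generators of $\Zc(\gf)$ defines a proper map on $\Xf$. With Lemma \ref{gap} we conclude that
$$\|(1-E(\Delta_n))h_a\|=\|E(\{|\Lambda|>n\})h_a\|\to0\qquad(n\to\infty)\,,$$
uniformly in $a$. This proves \eqref{wave}. Uniqueness follows from the last assertion of Lemma \ref{proj}, and (1) is established.

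\subsection{The isometries}
For $I\subsetneq S$ and $f\in\sP_{I,w}\Hc$ we obtain from \eqref{rigid} and \eqref{wave} that
$$\|B_If\|=\lim_{t\to\infty}\|B_If_t\|=\lim_{t\to\infty}\|f_t\|=\|f\|\,.$$
For $I=S$ this is trivial. The $\sP_{I,w}$ commute with $G\times A_I$ and preserve every closed $G\times A_I$-invariant subspace, in particular $L^2(Z_I)_\td$. This proves (2).

\subsection{Surjectivity}
Let $J\subsetneq I\subsetneq S$, and let $a=\exp(tX_J)$ with $t\to\infty$. By \eqref{wave} and Remark \ref{relative}, each of $B_J^I-1$, $B_I-1$ and $B_J-1$ sends $T_af$ to $0$ in the limit. Hence so does $B_IB_J^I-B_J$, and Lemma \ref{proj} gives
\begin{equation}\label{trans}
B_IB_J^I=B_J\,.
\end{equation}

Let $F\in L^2(Z)$, with projection $F_\td$ to $L^2(Z)_\td$. Theorem \ref{ineq}, applied to $F-F_\td$, gives
$$\|F\|\le c\Big(\|F_\td\|+\sum_{I\subsetneq S}\|B_I^*F\|\Big)\,.$$
An operator between Hilbert spaces whose adjoint is bounded below is surjective. Therefore
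$$L^2(Z)=L^2(Z)_\td+\sum_{I\subsetneq S}B_IL^2(Z_I)\,.$$
By induction on $|S|$ we have $L^2(Z_I)=\sum_{J\subset I}B_J^IL^2(Z_J)_\td$ for $I\subsetneq S$. With \eqref{trans} it follows that $B$ is surjective.

By polar decomposition, the target of $B$ is then equivalent to a subrepresentation of the source. By (2) the source is equivalent to a subrepresentation of a finite multiple of the target. So their Plancherel measures are equivalent, and the proof of Theorem \ref{main} is complete. \qed

\begin{rmk}
In the version of \cite{DKKS} dated October 29, 2020, the range of $B$ is shown to be closed by means of Lemma 11.6. That lemma says that two closed decomposable subspaces of a direct integral have a closed sum if the sums of their fibers are closed. Some uniformity is needed for this: the line fields $\C(1,0)$ and $\C(1,x)$ over $0<x<1$ have a dense sum in $L^2((0,1),\C^2)$ which is not closed. In the present proof Theorem \ref{ineq} supplies the uniform bound.
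\end{rmk}

\section{Single orbits and the Maass-Selberg relations}\label{sec:compl}

We finish by deriving the two other forms in which the theorem is stated in \cite{DKKS}.

\subsection{The decomposition for one $G$-orbit}
Let $O\subset Z$ be a $G$-orbit, for instance $G/H$, and let $e$ be multiplication by $1_O$ on $\Hc$. Since $O\cap Z^\circ$ is open and closed in $Z^\circ$, the operator $e$ commutes with all $T_a$. It commutes with $\pi(G)$, and hence with $\pi_I(G)$ by Proposition \ref{geom}(2). Thus $e\Hc=L^2(O_I)$, where $O_I$ is the union of the $G$-orbits in $Z_I$ which meet $O\cap Z^\circ$. In the terminology of \cite{DKKS} these are the orbits which point to $O$.

By \eqref{wave} and Lemma \ref{proj} the $G$-map $eB_I-B_Ie$ is zero. Moreover $e$ commutes with the $\sP_{I,w}$ and preserves $L^2(Z_I)_\td$. Consequently Theorem \ref{main} holds with $O$ and $O_I$ in place of $Z$ and $Z_I$. This is the refined decomposition \cite[Th.~11.9]{DKKS}.

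\subsection{The Maass-Selberg relations}
Let $\nu$ be a Plancherel measure for $L^2(Z)$. By Theorem \ref{main}(2) we can write
$$L^2(Z)=\int_{\hat G}^\oplus\Hc_\sigma\otimes\M_\sigma\,d\nu(\sigma),\qquad L^2(Z_I)=\int_{\hat G}^\oplus\Hc_\sigma\otimes\M_\sigma^I\,d\nu(\sigma)\,,$$
and $B_I=\int1\otimes b_\sigma\,d\nu(\sigma)$. The proof of Lemma \ref{proj} shows that $\M_\sigma^I$ is almost everywhere the orthogonal sum of its $A_I$-eigenspaces $\M_\sigma^{I,\lambda}$, and that these are the ranges of the $\sP_{I,w}$ in the fiber. So $b_\sigma$ is isometric on each $\M_\sigma^{I,\lambda}$. Passing to adjoints we obtain:

\begin{theorem} {\rm (Maass-Selberg relations)}
For almost every $\sigma$ and every $\lambda$, the map $b_\sigma^*$ followed by the projection to $\M_\sigma^{I,\lambda}$ is a surjective partial isometry $\M_\sigma\to\M_\sigma^{I,\lambda}$.
\end{theorem}

It remains to see that $b_\sigma^*$ is the constant term map, by which the Bernstein morphisms are defined in \cite{DKKS}. Let $I\subsetneq S$. For $v\in\Hc_\sigma^\infty$ and $\eta\in\M_\sigma$ the matrix coefficient $m_{v,\eta}\in C^\infty(Z)$ is given by $\la f,m_{v,\eta}\ra=\la\hat f(\sigma),v\otimes\eta\ra$, where $\hat f(\sigma)$ is the component of $f\in C_c^\infty(Z)$ at $\sigma$. The same applies to $Z_I$. The constant term $\eta^I$ is characterized by two properties, valid for all $f\in C_c^\infty(Z^\circ)$: the function $t\mapsto\la f_t,m_{v,\eta^I}\ra$ is an exponential polynomial with imaginary exponents, and its difference from $\la f_t,m_{v,\eta}\ra$ decays exponentially.

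By \eqref{tame} we have $\int_0^\infty\|E(\Delta)(B_I-1)f_t\|^2\,dt<\infty$ for all tame $\Delta$. Fubini's theorem shows that for almost every $\sigma$ the function
$$t\mapsto\la f_t,m_{v,b_\sigma^*\eta}-m_{v,\eta}\ra$$
is square integrable on $[0,\infty)$, for all $v$, $\eta$ and all $f$ in a countable dense subset of $C_c^\infty(Z^\circ)$. Hence $\la f_t,m_{v,b_\sigma^*\eta}-m_{v,\eta^I}\ra$ is a square integrable exponential polynomial with imaginary exponents, and so it vanishes. Thus $b_\sigma^*\eta=\eta^I$. The map $B$ therefore coincides with that of \cite{DKKS}, and the relations above are those of \cite[Th.~9.6]{DKKS}.

\end{document}
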